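# Eigenstate Thermalization at the Random-Matrix Rate in the Spin-Boson Dicke Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the diagonal and off-diagonal eigenstate thermalization hypothesis (ETH), in mean square, for the Dicke model deep in its superradiant phase. No disorder is added and classical ergodicity is not assumed. The field frequency tends to zero through nonresonant values at a fixed number $\mathcal N$ of atoms, and the energy is positive and comparable in size to the ground-state energy. For the scaled number of photons and for all bounded parity-invariant atomic observables, the variance of the diagonal elements is at most $C\mathcal N^{-1+\varepsilon}$. The same bound holds for the off-diagonal elements at every energy separation up to a fixed multiple of the field frequency, and its exponent cannot be improved. The mean atom-field entanglement of the eigenstates is maximal to leading order.

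## I. Introduction

Von Neumann's ergodic theorem of 1929 [1] raised the question of how a single pure state can reproduce statistical mechanics. Shnirelman showed in 1974 that most eigenstates of a classically ergodic system give microcanonical expectation values [2]. The works of Feingold and Peres [3], Deutsch [4], and Srednicki [5] then led to the ETH, which also predicts the size of the corrections. The variances of the diagonal and off-diagonal elements should be inversely proportional to the density of states.

This rate has been hard to prove. On negatively curved manifolds, semiclassical arguments give a logarithmic decay [6]. The predicted power is known for certain arithmetic systems [7], for Wigner matrices [8], and for their deformed and correlated versions [9]. For quantum graphs, Gnutzmann, Keating, and Piotet studied it by nonrigorous field theory [10], while Ref. [11] proves that the variance tends to zero for families of expanders.

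The Dicke model [12] contains no randomness, and its classical limit has both regular and chaotic regions. Its equilibration was studied by Altland and Haake [13] and its eigenstate expectation values by Mori [14]. The closest work to ours is by Villaseñor *et al.* [15] (see also the review [16]). Diagonalizing the model for up to 200 atoms, they observed that the diagonal fluctuations shrink with system size, that the matrix elements look Gaussian, and that the entropies become smooth in energy. That evidence is numerical and does not fix a scaling law.

Here we prove the ETH bound, with its sharp exponent, for the unmodified Dicke Hamiltonian with a slow field. The eigenvalue problem reduces to a spin rotation multiplied by diagonal phases. Because the field is harmonic, these phases equidistribute only in complex-conjugate pairs. Our main technical result is an ETH theorem for this paired ensemble.

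Section II fixes the model and the regime, and Sec. III describes the reduction. The ETH is proved in Sec. IV and the entropies are treated in Sec. V. Section VI states the limits of the result. The appendices contain the technical proofs.

## II. Dicke Model

In the symmetric subspace, with $j=\mathcal N/2$ and atomic dimension $d=2j+1$,

$$H_{\rm D}=\omega a^\dagger a+\omega_0J_z+\frac{2\gamma}{\sqrt{\mathcal N}}(a^\dagger+a)J_x. \tag{1}$$

Set

$$h=\frac{\omega^2}{4\gamma^2j},\qquad \beta=\frac{\omega\omega_0}{4\gamma^2},\qquad y=\sqrt{h/2}\,(a^\dagger+a),\qquad e=h\Big(\frac E\omega+\frac12\Big).$$

The scaled energies $e_k$ are the eigenvalues of

$$\mathcal H=-\frac{h^2}2\partial_y^2+\frac{y^2}2+\frac{yJ_x+\beta J_z}{j}. \tag{2}$$

We fix a parity $\sigma=\pm1$, so the eigenfunctions satisfy $u(-y)=\sigma\Sigma u(y)$ with $\Sigma=(-1)^{j+J_z}$.

We keep $\omega_0,\gamma>0$ and $j$ fixed and let $\omega\to0$. Then $h\to0$, $\beta=O(\sqrt h)$, and the ground state approaches $e=-1/2$. The limit is taken through values satisfying

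$$\operatorname{dist}(2G^2,\mathbb Z)\ge g_0,\qquad G=\frac{2\gamma}{\omega\sqrt{\mathcal N}}, \tag{3}$$

where $g_0>0$ is arbitrary. This excludes a fraction $2g_0$ of the values of $2G^2$.

Fix a compact interval $I\subset(0,\infty)$, and let $\mathcal W$ be the number of levels in $I$. For $\beta=0$ the levels are $h(n+\frac12)-\mu^2/2$, where $\mu=m/j$ and $m=-j,\dots,j$. They move by at most $\beta$, so $h\mathcal W\to d|I|/2$. The mean spacing in the original units is therefore $2\omega/d$.

An *observable* is a continuous Hermitian matrix function $O(y)$, independent of $\omega$, with $\|O(y)\|\le1+|y|$ and $\Sigma O(-y)\Sigma=O(y)$. Write $o_m(y)$ for its diagonal entries in the $J_x$ basis. The classical orbit in band $m$, and the time it takes from its turning point to $y=0$, are

$$y_m(t)=-\mu+\sqrt{2e+\mu^2}\cos t,\qquad \tau_m=\frac\pi2-\arctan\frac{\mu}{\sqrt{2e}}.$$

The microcanonical average is

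$$O_{\rm mic}(e)=\frac1{2\pi d}\sum_m\int_0^{2\pi}o_m(y_m(t))\,dt=\frac{\sum_m\int_0^{\tau_m}o_m(y_m(t))\,dt}{\sum_m\tau_m}, \tag{4}$$

where the second form follows from parity.

The positive constants $C,c$ never depend on $d$, $\omega$, or $O$. The symbol $o(1)$ refers to $\omega\to0$ at fixed $d$ and $O$, uniformly in the energy.

## III. Scattering and Mixing in the Dicke Model

At low energies, the Born–Oppenheimer bands of the model decouple [17]. For $e>0$, all bands reach an avoided crossing at $y=0$, where Landau–Zener transitions [18,19] mix them. The momenta and phases of the bands are

$$p_m(y)=\Big(2e-y^2-2\mu\sqrt{y^2+\beta^2}\Big)_+^{1/2},\qquad \alpha_m(e)=\frac1h\int_0^\infty p_m\,dy-\frac\pi4 .$$

Sequences such as $\alpha$ and $\tau$ are also read as diagonal matrices. The next three lemmas are proved in App. A.

**Lemma 1.** *There is a symmetric unitary matrix $F=\sigma\mathcal D\Sigma$, continuous in $e$ and independent of $\omega$, with the following properties. The matrix $\mathcal D$ is a spin-$j$ rotation whose polar angle obeys*

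$$\sin^2\frac\theta2=\exp\Big(-\frac{\pi\omega_0^2}{8\gamma^2\sqrt{2e}}\Big). \tag{5}$$

*Each eigenstate with energy near $I$ determines a bounded vector $c^k\in\mathbb C^d$ with*

$$e^{i\alpha}Fe^{i\alpha}c^k=c^k+o(1). \tag{6}$$

*If $s=(e_{k'}-e_k)/h$ is bounded, then*

$$O_{k,k'}=\sum_m\overline{c^k_m}\,c^{k'}_m\int_0^{\tau_m}o_m(y_m(t))\cos(st)\,dt+o(1). \tag{7}$$

Taking $O=1$ gives $\sum_m\tau_m|c_m^k|^2=1+o(1)$. Equation (6) resembles the secular equation of a quantum graph, where energy averages can be replaced by phase averages [20]. In the Dicke model only half of the phases become random.

**Lemma 2.** *Write $\alpha=\chi+\psi$, with $\chi$ even and $\psi$ odd in $m$. For bounded $s$,*

$$\alpha(e+hs)=\alpha(e)+s\tau+o(1),\qquad \chi_m=\frac{\pi e}{2h}+\frac\pi2G^2m^2-\frac\pi4+o(1). \tag{8}$$

*Let $e$ be uniform on $I$. In every weak limit of the law of $(e,\chi,\psi)$, with phases taken modulo $2\pi$, the $\psi_m$ with $m>0$ are independent and uniform. They are also independent of $(e,\chi)$.*

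To compare two energies, put

$$F_1=e^{i\chi}Fe^{i\chi},\qquad F_2=e^{i\varphi}F_1e^{i\varphi},\qquad \varphi=s\tau .$$

Let $P^0_{uv}=|(F_1)_{uv}|^2$, and let $Q$ project on the constant vector.

**Lemma 3.** *Assume Eq. (3) and $|s|\le s_0$, and let $\chi$ be a limiting value allowed by Eq. (8). For large $d$ there is a constant $C_0$ such that:*

*(a) $\max P^0_{uv}\le C_0d^{-1/2}$, $\ \|P^0\|_{\rm HS}^2\le C_0\ln d$, $\ \sum_u(P^0_{uu}+P^0_{u,-u})\le C_0$, and $\|P^0-Q\|\le1-1/C_0$.*

*(b) For $i,i'\in\{1,2\}$, the matrix $M_{uv}=(F_i)_{uv}(F_{i'})_{-u,-v}$ satisfies $\|(1-M)^{-1}\|\le C_0$.*

The gap in (a) is the type of mixing condition that Tanner proposed for random-matrix behavior [21]. Condition (b) controls the effect of the pairing.

## IV. Thermalization in the Dicke Model

For an energy separation $s\omega$, define

$$\mathcal V_O(s)=\frac1{\mathcal W}\sum_{e_k\in I}\ \ \sum_{k':\,|E_{k'}-E_k-s\omega|\le\omega/d}\big|O_{k,k'}-O_{\rm mic}(e_k)\,\delta_{k,k'}\big|^2. \tag{9}$$

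The inner window is one mean level spacing wide.

**Theorem 1.** *For every $\varepsilon,s_0>0$ there is a constant $C$, depending only on $\varepsilon,s_0,g_0,I$, and $\omega_0/\gamma$, such that for every number of atoms and every observable,*

$$\limsup_{\omega\to0}\ \sup_{|s|\le s_0}\mathcal V_O(s)\le C\,d^{-1+\varepsilon}. \tag{10}$$

*For $O=-yJ_x/j$, and for $s_0$ and $d$ large enough, the corresponding lower limit is at least $c/d$.*

### A. Diagonal ETH

The number of photons $\hat n=a^\dagger a$ satisfies

$$h\hat n=\mathcal H-\frac h2-\frac{yJ_x+\beta J_z}{j}.$$

Theorem 1 with $O=-yJ_x/j$ therefore applies to $h\hat n$, and Eq. (4) gives

$$n_{\rm mic}(E)=\frac E\omega+\frac{4\gamma^2(j+1)}{3\omega^2}.$$

The deviation plotted in Ref. [15], with the microcanonical value taken at each level's energy, then obeys

$$\limsup_{\omega\to0}\frac{\sum_{e_k\in I}|n_{k,k}-n_{\rm mic}(E_k)|}{\sum_{e_k\in I}n_{k,k}}\le C\mathcal N^{-1/2+\varepsilon}. \tag{11}$$

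The number of excited atoms, $J_z+j$, is simpler in this limit. Since $J_z$ has zero diagonal in the $J_x$ basis, Eq. (7) alone gives $(n_{\rm ex})_{k,k'}=j\delta_{k,k'}+o(1)$.

### B. Off-Diagonal ETH

The sum rule

$$\sum_{k'}|O_{k,k'}-O_{\rm mic}\delta_{k,k'}|^2=\|(O-O_{\rm mic})u_k\|^2\le C \tag{12}$$

would allow all the weight to sit at one separation. Theorem 1 says that no separation carries more than $Cd^{\varepsilon}$ times an equal share.

*Proof of the lower bound.* Take $O=-yJ_x/j$. Cut off the integral in Eq. (12) at large $|y|$ and apply Eq. (7). Since $y_m(t)$ varies by a fixed amount on $[0,\tau_m]$,

$$\|(O-O_{\rm mic})u_k\|^2\ge c\sum_m\tau_m|c_m^k|^2\mu^2-o(1)=c\,(J_x^2/j^2)_{k,k}-o(1).$$

By Eq. (10), the mean of the right side is bounded below for large $d$.

The identity $[\mathcal H,h\hat n]=h^2\partial_yJ_x/j$ shows that separations $|s|>s_0$ carry at most $C/s_0^2+o(1)$ of this weight. The remaining separations are covered by $O(s_0d)$ windows, so one of them carries at least $c/d$. ∎

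### C. Proof of the Upper Bound

The proof rests on the following result, established in App. B.

**Theorem 2.** *Let $F_1$ be a symmetric unitary matrix and $F_2=e^{i\varphi}F_1e^{i\varphi}$, with $\varphi$ real and diagonal. Suppose that they satisfy (a) and (b) of Lemma 3. Let $U_i=DF_i$, where $D=\operatorname{diag}(\zeta_m)$, the $\zeta_m$ with $m>0$ are independent uniform phases, $\zeta_{-m}=\bar\zeta_m$, and $\zeta_0=1$. Let*

$$A=A_1\cos\varphi+A_2\sin\varphi,\qquad \operatorname{Tr}A_1=0,\qquad \mathcal A^2=\|A_1\|_{\rm HS}^2+\|A_2\|_{\rm HS}^2,$$

*with $A_1,A_2$ deterministic and diagonal. Let $B$ be the maximum of $|\langle c_1,Ac_2\rangle|$ over unit vectors with $\|(1-U_i)c_i\|\le C_0/d$, or zero if there are none. Then*

$$\mathbb EB^2\le Cd^{-2+\varepsilon}\mathcal A^2. \tag{13}$$

*Moreover, the number $\mathfrak n_i$ of eigenvalues of $U_i$ within $2C_0/d$ of $1$ is at most $Cd^\varepsilon$, except with probability $O(d^{-10})$.*

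*Proof of Eq. (10).* For bounded $d$, use Eq. (12). For large $d$, pass to a sequence $\omega\to0$ along which a nearly maximizing $s$ converges and the law in Lemma 2 converges. Set $D=e^{2i\psi(e)}$ and

$$A_{mm}=\int_0^{\tau_m}\big[o_m(y_m(t))-O_{\rm mic}(e)\big]\cos(st)\,dt .$$

Equation (4) gives $\operatorname{Tr}A=0$ at $s=0$, so $|\operatorname{Tr}(A\cos\varphi)|\le C|s|d$. The $\tau_m$ are spread over an interval, so $\operatorname{Tr}\sin^2\varphi\ge cs^2d$. Put $\varpi=\operatorname{Tr}(A\cos\varphi)/\operatorname{Tr}\sin^2\varphi$, or $\varpi=0$ if $s=0$. Then

$$A_1=A\cos\varphi-\varpi\sin^2\varphi,\qquad A_2=A\sin\varphi+\varpi\sin\varphi\cos\varphi$$

meet the hypotheses of Theorem 2 with $\mathcal A^2\le Cd$.

Consider a pair $(k,k')$ in Eq. (9) and any $e$ with $|e-e_k|\le h/d$. By Eqs. (6) and (8), the vectors $e^{i\psi}c^k$ and $e^{i\psi}c^{k'}$, once normalized, are admissible in the definition of $B$ if $C_0$ is large. Equation (7) bounds the term of this pair by $C(B^2+d^{-2})$.

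For a given $e$, at most $C\mathfrak n_1$ values of $k$ occur. To see this, apply Eq. (7) with $O=1$. The Gram matrix of the vectors $\tau^{1/2}c^k$ has entries $\delta_{k,l}+O(d^{-2})$. Any $d+1$ of these vectors would be linearly independent, so there are at most $d$, and their Gram matrix has bounded norm. Each $e^{i\psi}c^k$ has at least $3/4$ of its weight in the spectral subspace counted by $\mathfrak n_1$, which proves the claim. In the same way, at most $C\mathfrak n_2$ values of $k'$ occur.

Integrating over $e$ yields

$$\mathcal V_O(s)\le C\int_I\mathfrak n_1\mathfrak n_2\,(B^2+d^{-2})\,de+o(1).$$

The integrand is a bounded upper semicontinuous function of $(e,\chi,\psi,s)$. By Lemma 2, the upper limit of the integral is bounded by an average with uniform $\psi$. Lemma 3 and Theorem 2 bound that average by $Cd^{-1+3\varepsilon}$, and $\varepsilon$ is arbitrary. ∎

## V. Entropies of the Eigenstates of the Dicke Model

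Let $\rho_k$ be the reduced atomic state of an eigenstate and $S^k_{\rm En}$ its von Neumann entropy, which is at most $\ln d$.

**Corollary.** *In the regime of Theorem 1,*

$$\liminf_{\omega\to0}\frac1{\mathcal W}\sum_{e_k\in I}S^k_{\rm En}\ge(1-\varepsilon)\ln d-C. \tag{14}$$

*The same lower bound holds for the Shannon entropy in the Fock basis and in the efficient (displaced Fock) basis of Ref. [15].*

*Proof.* By Eq. (7), $\rho_k$ is asymptotically diagonal in the $J_x$ basis, with entries $(\tau_m|c_m^k|^2+\tau_{-m}|c^k_{-m}|^2)/2$.

Apply Theorem 2 with $\varphi=0$ and $A=|m\rangle\langle m|-1/d$, and call the maximum $B_m$. Then

$$\operatorname{Tr}\rho_k^2\le C\Big(\frac1d+\sum_mB_m^2\Big),\qquad \mathbb EB_m^2\le Cd^{-2+\varepsilon}.$$

The counting argument of Sec. IV C bounds the mean purity by $Cd^{-1+2\varepsilon}$. Equation (14) follows from $S_{\rm En}\ge-\ln\operatorname{Tr}\rho^2$ and Jensen's inequality.

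Each Shannon entropy is at least the entropy of its atomic marginal, which is at least $S_{\rm En}$. ∎

## VI. Conclusions

For a slow field, the decay of fluctuations seen numerically in Ref. [15] is a theorem. It holds at the random-matrix rate, up to a factor $\mathcal N^\varepsilon$, for diagonal and off-diagonal elements alike. The only average is over the eigenstates of one Hamiltonian.

The limit $\omega\to0$ is taken first, and we do not estimate how small $\omega$ must be for a given $\mathcal N$. The point $\omega=\omega_0=\gamma$ simulated in Ref. [15] is therefore not covered. Our bounds are in mean square, so they allow rare scarred states, and they do not imply Gaussian distributions. The lower bound concerns the supremum over separations, not the diagonal alone.

## Appendix A: Slow-Field Asymptotics

### 1. Proof of Lemma 1

*Inner region.* Choose a fixed $y_1>0$ below all turning points. On $[0,y_1]$ the eigenvalue equation is $h^2u''=-p^2u$, where the matrix $p$ is positive and smooth in $(y,\beta)$. The variables $v_\pm=\frac12(p^{1/2}u\mp ihp^{-1/2}u')$ obey

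$$v_\pm'=\pm\frac ih\,p\,v_\pm+B_+v_\pm+B_-v_\mp,\qquad B_\pm=\tfrac12\big[(p^{1/2})'p^{-1/2}\pm(p^{-1/2})'p^{1/2}\big].$$

They are bounded, because their joint norm changes by a bounded factor and $\|u\|+\|hu'\|\le C$.

At $\beta=0$ all the matrices commute, so $B_+=O(\sqrt h)$. The term $B_-$ is removed, up to $O(h)$, by the substitution $v_\pm\to v_\pm+hZ_\pm v_\mp$ with $pZ_\pm+Z_\pm p=\mp iB_-$.

In the $J_z$ basis, write $v_\pm=e^{-i\vartheta J_y}e^{\pm i\phi}z_\pm$, where $\vartheta=\arctan(y/\beta)$ and $\phi_m=h^{-1}\int_0^yp_m$. Up to a total error $O(\sqrt h)$,

$$\frac{dz_+}{d\vartheta}=ie^{-i\phi}J_ye^{i\phi}z_+,$$

and $z_-$ obeys the complex-conjugate equation.

The coefficient is bounded. At fixed $\vartheta$ it converges to that of the Landau–Zener Hamiltonian

$$\frac{xJ_x+b_0J_z}{j\sqrt{2e}},\qquad x=\frac y{\sqrt h},\qquad b_0=\frac{\beta}{\sqrt h}=\frac{\omega_0\sqrt j}{2\gamma},$$

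written in the adiabatic interaction picture. By dominated convergence, the propagator from $0$ to any fixed $y>0$ tends to a spin-$j$ rotation $\Omega$.

Parity gives $z_+(0)=\sigma\Sigma z_-(0)+o(1)$. Hence, for fixed $y>0$, the $z_\pm$ are asymptotically constant and

$$z_+=Fz_-+o(1),\qquad F=\sigma\Omega\Sigma\Omega^{\mathsf T}. \tag{A1}$$

The propagator from $x=0$ to $-\infty$ is $\Sigma\bar\Omega\Sigma$. The full Landau–Zener matrix is therefore $\mathcal D=\Omega\Sigma\Omega^{\mathsf T}\Sigma$. Its angle can be read from the spin-$\frac12$ problem $(vx\sigma_x+\Delta\sigma_z)/2$, whose nonadiabatic transition probability is $e^{-\pi\Delta^2/(2v)}$ [18]. This gives Eq. (5).

*Outer region.* For $y\ge y_1/2$ we have $\vartheta',\vartheta''=O(\sqrt h)$. Each component $f_m$ of $e^{i\vartheta J_y}u$ thus solves the scalar equation with potential $y^2/2+\mu\sqrt{y^2+\beta^2}$, up to $O(h^{3/2})$ in $L^2$.

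By the theory of a simple turning point [22], the decaying scalar solution is

$$\tilde f_m=p_m^{-1/2}\cos(\alpha_m-\phi_m)+o(1).$$

This holds locally uniformly in the allowed region. It also holds in $L^2$, with the leading term set to zero beyond the turning point.

Choose $y_2\in[y_1/2,3y_1/4]$ at which the cosine equals one. The same formula shows that the Dirichlet problem on $(y_2,\infty)$ has no eigenvalue within $ch$ of $e$. With $c_m=f_m(y_2)/\tilde f_m(y_2)$, the resolvent bound gives $\|f_m-c_m\tilde f_m\|=O(\sqrt h)$ on that half-line.

Matching on $[3y_1/4,y_1]$ yields $z_\pm=\frac12e^{\mp i\alpha}c+o(1)$. Together with Eq. (A1), this proves Eq. (6). It also gives, in $L^2(0,\infty)$,

$$u=\sum_mc_m\,p_m^{-1/2}\cos(\alpha_m-\phi_m)\,|m\rangle_x+o(1).$$

Insert this expression in $O_{k,k'}=2\int_0^\infty u_k^*Ou_{k'}\,dy$, which is permitted because $\|yu_k\|\le C$. Terms with $m\ne m'$ vanish by nonstationary phase, since $p_m\ne p_{m'}$ for $y>0$. For $m=m'$, the nonoscillating part of the product of cosines is $\frac12\cos(st)$, with $dt=-dy/p_m$. This proves Eq. (7). ∎

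### 2. Proof of Lemma 2

The first relation in Eq. (8) follows from $h\partial_e\alpha_m\to\tau_m$.

For the second, put $q(\rho)=(2e+\beta^2-2\mu\rho-\rho^2)_+^{1/2}$ and $y(\rho)=(\rho^2-\beta^2)_+^{1/2}$. Changing variables and integrating by parts,

$$\int_0^\infty(p_m+p_{-m})\,dy=\int_{\mathbb R}q\,d\rho+\int_0^\infty[q'(\rho)-q'(-\rho)]\,[\rho-y(\rho)]\,d\rho .$$

The first term is $\frac\pi2(2e+\beta^2+\mu^2)$. In the second, $0\le\rho-y\le\beta^2/\rho$ and $(\rho-y)/\beta^2\to1/(2\rho)$. It therefore equals

$$\frac{\beta^2}2\,{\rm p.v.}\!\int\frac{q'}\rho\,d\rho+o(\beta^2)=-\frac{\pi\beta^2}2+o(\beta^2).$$

Here we used $q'=-(\rho+\mu)/q$, $\int d\rho/q=\pi$, and ${\rm p.v.}\int d\rho/(\rho q)=0$. The total is $\pi(e+\mu^2/2)+o(h)$. Since $\mu^2/h=2G^2m^2$, Eq. (8) follows.

Under $e\to e+hs$, a Fourier mode of $(\chi,\psi)$ is multiplied by $e^{is\nu(e)}+o(1)$, where

$$\nu(e)=\frac\pi2n_0-\sum_{m>0}n_m\arctan\frac{m}{j\sqrt{2e}}.$$

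Suppose that some $n_m$ with $m>0$ is nonzero. Then this analytic function is not identically zero, because the arctangents have distinct complex singularities. Integrate the mode against a continuous function of $e$, average over $s\in[0,S]$, and let $h\to0$ and then $S\to\infty$. The result is zero, which proves the last assertion. ∎

### 3. Proof of Lemma 3

Haagerup and Schlichtkrull proved $|\mathcal D_{uv}|\le C|\sin\theta|^{-1/2}d^{-1/4}$ [23]. This gives the first bound in (a).

The diagonals of the irreducible tensor operators $T^l_0$, $0\le l\le2j$, are eigenvectors of $P^0$. They have parity $(-1)^l$ under $m\to-m$. Their eigenvalues are the Legendre polynomials

$$P_l(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos x)^l\,dx.$$

For $l\ge1$, this integral gives $|P_l|\le\min(1-c,Cl^{-1/2})$. Summing the geometric series shows that the partial sums of $(\pm1)^lP_l$ are bounded. The rest of (a) follows.

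Since $\mathcal D_{-u,-v}=(-1)^{u-v}\bar{\mathcal D}_{uv}$, we have $M=\pm\mathcal EP^0\mathcal E$ with $\mathcal E$ diagonal and unitary. By Eq. (8), the phases of $\mathcal E^2$ have second difference $4\pi G^2+O(d^{-2})$.

By Eq. (3), any three consecutive entries of $\mathcal E^2$ then have a sum of modulus at most $3-c$. Thus $\|Q\mathcal E^2Q\|\le1-c$. The matrix $P^0$ nearly preserves the norm only of nearly constant vectors, so $\|M^2\|=\|P^0\mathcal E^2P^0\|\le1-c$. Finally, $(1-M)^{-1}=(1+M)(1-M^2)^{-1}$. ∎

## Appendix B: Proof of Theorem 2

We regard $F_i$ as a scattering matrix and close its channels one pair at a time. The closing map is a Schur complement, as used by Neretin for unitary groups [24]. Following a resolvent by martingale estimates is in the spirit of the characteristic method of Ref. [25].

Take $d$ large and $\varepsilon\le1$, and set

$$\delta=d^{-\varepsilon/62},\qquad \eta=\delta^{-10}/d,\qquad r=(1+\eta)^{-1/2}.$$

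Let $\ell_0$ be the smallest even integer above $\delta^{-30}$. We drop the index $i$ from formulas that hold for both systems. An event has *overwhelming probability* if it fails with probability smaller than any power of $1/d$.

### 1. Closing the Channels

Let $\Lambda$ be the set of open channels and $\ell=|\Lambda|$. Let $D_{\rm c}$ be $D$ with its entries in $\Lambda$ set to zero. Define

$$\mathcal G=(1-rD_{\rm c}F)^{-1},\qquad W=[\mathcal G_{\cdot\Lambda},\ \sqrt\eta\,\mathcal G],\qquad V=r(FW)_{\Lambda\cdot},\qquad S=V_{\Lambda\Lambda}.$$

The last $d$ columns of $W$ and $V$ are absorbing channels, which are never closed. The indices $u,v,x$ refer to open channels.

For $b$ supported in $\Lambda$, the two terms in $\mathcal Gb=b+rD_{\rm c}F\mathcal Gb$ are orthogonal. Taking norms, and using the symmetry of $F\mathcal G$ and $\|\mathcal G\|\le C/\eta$, gives

$$\Gamma:=1-S^*S=\eta r^2(W^*W)_{\Lambda\Lambda}\ge1-r^2,\qquad VV^*=1,\qquad \|\eta W^*W\|\le C. \tag{B1}$$

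Start with all channels open. If $j$ is an integer, first close $T=\{0\}$. At every other step, close a uniformly chosen open pair $T=\{x,-x\}$ and reveal its phase $\zeta$. Stop at $\ell=\ell_0$. The sets $\Lambda$ are independent of $D$.

Primes denote quantities after a step, and $\Delta$ denotes their change. In one-step estimates, $\mathbb E$ is conditional on the past, and $\mathbb E_\zeta$ averages over the phase alone.

Closing $T$ imposes $b_T=D_T(Vb)_T$ on an input $b$. Solving this condition gives $b=Lb'$, where $L$ keeps the other components and sets $b_T=KV_{T\cdot}b'$ with $K=(D_T^{-1}-S_{TT})^{-1}$. Consequently,

$$W'=WL,\qquad V'=V_{\Lambda'\cdot}L,\qquad \Delta S_{uv}=S_{uT}KS_{Tv}. \tag{B2}$$

Introduce

$$a_T^2=\sum_i\|S^i_{TT}\|^2_{\rm HS},\qquad w_u^2=\sum_i\sum_{x\in T}\big(|S^i_{ux}|^2+|S^i_{-u,x}|^2\big).$$

Both $\sum_Tw_u^2$ and $\sum_uw_u^2$ are bounded. For small $a_T$, with $J_T$ the inclusion of the channels in $T$,

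$$K=D_T+D_TS_{TT}D_T+O(a_T^2),\qquad \mathbb E_\zeta K=O(a_T), \tag{B3}$$

$$\Theta:=LL^*-1=J_TKV_{T\cdot}+(J_TKV_{T\cdot})^*+J_T\,O(a_T)\,J_T^*. \tag{B4}$$

### 2. Persistence of Mixing

Define $P_{uv}=|S_{uv}|^2$ and $M^{ii'}_{uv}=S^i_{uv}S^{i'}_{-u,-v}$, and let $Q$ now project on the constants on $\Lambda$. Put

$$t_{\mathcal R}=\sum_i\sum_{u\in\mathcal R\cap\Lambda}\sum_v|S^i_{uv}|^4,\qquad a=\sum_Ta_T^2,\qquad \kappa=\eta\|W\|_{\rm HS}^2,$$

$$\lambda_\ell=\min\big(1,\sqrt{\ell\ln d/d}\big)+\delta .$$

Note that $\sum_\ell\lambda_\ell/\ell\le C\ln\ln d$.

**Lemma 4.** *There is a constant $C_1$ such that, with overwhelming probability, the following hold at every step.*

1. $|S_{uv}|\le\delta^{10}$.
2. $t_{\{u,-u\}}\le\delta^{25}$ *and* $t_\Lambda\le\delta^{-1}$.
3. $a\le\delta^{-2}$.
4. $\Gamma_{uu}\le\delta^9$ *and* $\frac12\delta^{-10}\le\operatorname{Tr}\Gamma\le\kappa\le2\delta^{-10}$.
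5. $\|P-Q\|,\|M^{ii'}\|\le C_1\lambda_\ell$, *and the second eigenvalue of $P$ is at most* $1-1/C_1$.

*Proof.* We stop at the first violation and show that each bound then holds with room to spare.

We use the following case of the matrix Freedman inequality [26]. Let $\xi$ be adapted increments, scalars or matrices of size at most $d$, with

$$\|\xi\|\le\sigma,\qquad \|\mathbb E\xi\xi^*\|,\ \|\mathbb E\xi^*\xi\|\le\sigma^2/\ell.$$

Then all partial sums of $\xi-\mathbb E\xi$ have norm at most $\sigma\ln^2d$, with overwhelming probability. If also $0\le Y'\le Y+\xi$ and $\mathbb E\xi\le(C\lambda_\ell Y+\sigma)/\ell$, Gronwall's inequality gives

$$Y\le(\ln d)^C(Y_{\rm initial}+\sigma). \tag{B5}$$

The step $T=\{0\}$ obeys the same bounds on $\|\xi\|$, so it adds at most $\sigma$. The initial values are controlled by hypothesis (a) and $d^{-1/2}\le\delta^{30}$.

*Bound 1.* We have $|\Delta S_{uv}|\le Cw_uw_v\le C\delta^{20}$ and $\sum_Tw_u^2w_v^2\le C\delta^{25}$. Equation (B3) and the Cauchy–Schwarz inequality give $|\mathbb E\Delta S_{uv}|\le C\delta^{23/2}/\ell$. Each entry therefore stays below $\delta^{11}$.

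*Bound 2.* Let $\mathcal R$ be a pair or the set of all channels. Put $\Psi_{vu}=|S_{uv}|^2\bar S_{uv}$ for $u\in\mathcal R$, and zero otherwise. Expanding the fourth power,

$$\Delta t_{\mathcal R}\le\sum_i\Big\{4\operatorname{Re}\operatorname{Tr}[K(S\Psi S)_{TT}]+C\sum_{u\in\mathcal R}\sum_vP_{uv}w_u^2w_v^2\Big\}+C\delta^{10}\Big(\sum_{u\in\mathcal R}w_u^4+t_{\mathcal R\cap T}\Big).$$

The last term covers $|\Delta S|^4$ and the summands with an index in $T$ that were included in the trace. It is at most $C\delta^{35}$ and has mean at most $C\delta^{10}t_{\mathcal R}/\ell$.

Since $\|\Psi\|_{\rm HS}^2\le\delta^{20}t_{\mathcal R}$, the sum $\sum_T\|(S\Psi S)_{TT}\|^2$ is at most $C\delta^{19}$. For a pair, the factor $S_{\mathcal RT}$ improves this to $C\delta^{65}$. The means of the first term are then $O(\delta^{17/2}/\ell)$ and $O(\delta^{63/2}/\ell)$, respectively.

The second term is at most $C\delta^{20}$, or $C\delta^{40}$ for a pair. To average it, replace the matrices $P^i$ inside $w_v^2$ by $Q+O(\lambda_\ell)$. Its mean is at most

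$$\frac C\ell\Big(\lambda_\ell t_{\mathcal R}+\frac{|\mathcal R\cap\Lambda|}\ell\Big).$$

Equation (B5) applies with $\sigma=C$ for all channels and $\sigma=C\delta^{30}$ for a pair.

*Bound 3.* Put $s^\pm_u=S_{u,\pm u}$. By Eq. (B3),

$$\mathbb E_\zeta\Delta S_{uv}=\sum_{x\in T}S_{ux}\,s^-_x\,S_{-x,v}+O(a_T^2w_uw_v).$$

For $v=-u$ the matrix acting on $s^-$ is $M^{ii}$. For $v=u$ it has norm at most one, by the Schur test. Including the loss of the block $T$,

$$\mathbb E\Delta a\le\frac2\ell\sum_i\Big[-\|s^+\|^2-\|s^-\|^2+2\|s^+\|\|s^-\|+2\|M^{ii}\|\|s^-\|^2\Big]+\frac C\ell(\delta^{10}a+t_\Lambda).$$

This is at most $C(\lambda_\ell a+\delta^{-1})/\ell$. The term of $\Delta a$ linear in $K$ has the same trace form as above, now with $\|\Psi\|^2_{\rm HS}\le a$. The other terms are $O(\delta^{20})$, with absolute mean $O(\delta^{-2}/\ell)$. So Eq. (B5) applies with $\sigma=C\delta^{-1}$.

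*Bound 4.* Equations (B1) and (B2) give

$$\Delta\Gamma_{uu}=2\operatorname{Re}\Gamma_{uT}KS_{Tu}+O(w_u^2\|\Gamma_{TT}\|),$$

$$\Delta\operatorname{Tr}\Gamma=2\operatorname{Re}\operatorname{Tr}[K(S\Gamma)_{TT}]+O(\delta^9\|\Gamma_{TT}\|),\qquad \Delta\kappa=\operatorname{Tr}(\eta W^*W\Theta).$$

The first increment has $\sigma=C\delta^{10}$ and mean $O(\delta^{10}/\ell)$, and $\Gamma_{uu}$ starts below $\eta$.

The other two have $\sigma=C\delta^{-5}$. Their means are $O(\delta^{-1}/\ell)$, because passing to diagonal blocks does not increase the trace norm. Both traces start at $(1+O(\eta))\delta^{-10}$, so they remain in the stated range.

*Bound 5.* Let $Z$ be one of the matrices $P^i$ or $M^{ii'}$. By Eq. (B1) and the Schur test, $\|Z\|\le r^2$. Moreover, $Z$ is an entrywise product $S\circ\tilde S$, where $\tilde S$ evolves by Eq. (B2) with $\bar D_T$ in place of $D_T$. Define $\xi$ on $\Lambda'$ by

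$$Z'=Z_{\Lambda'\Lambda'}+Z_{\Lambda'T}(1-Z_{TT})^{-1}Z_{T\Lambda'}+\xi .$$

The terms linear in $K$ have the form $K_{xx'}\operatorname{diag}(S_{\cdot x})\,\tilde S\operatorname{diag}(S_{x'\cdot})$, or the same with $S$ and $\tilde S$ exchanged. The quadratic term has entries $O(w_u^2w_v^2)$, and its phase average is $Z_{uT}Z_{Tv}+O(a_Tw_u^2w_v^2)$. Hence

$$\xi=\operatorname{diag}(w)\,\Upsilon\operatorname{diag}(w),\qquad \|\Upsilon\|\le C,\qquad \|\mathbb E_\zeta\Upsilon\|\le C\delta^{10}.$$

Since $\sum_Tw_u^2\le C$, Freedman's inequality applies with $\sigma=C\delta^{10}$, and $\|\mathbb E\xi\|\le C\delta^{10}/\ell$. The sum $\Xi$ of all past $\xi$, padded with zeros, therefore has norm at most $\delta^9$.

Eliminating the closed channels in order gives the exact identity

$$(1-Z)^{-1}=\big[(1-Z_0-\Xi)^{-1}\big]_{\Lambda\Lambda}, \tag{B6}$$

where $Z_0$ is the initial matrix. Put $\hat Z=Z_0$ in the case of $M$, and $\hat Z=r^2(P^0-Q)$ in the case of $P$.

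By (a) and (b), the deterministic matrix $\hat Z(1-\hat Z)^{-1}$ is bounded. Its squared row norms are at most $Cd^{-1/2}$ and sum to at most $C\ln d$. Bernstein's inequality holds for sampling without replacement [27]. Applied to the random pairs forming $\Lambda$, it bounds the sum over rows in $\Lambda$ by $C\ell\ln d/d+d^{-1/4}$, with overwhelming probability.

Equation (B6) now gives $(1-Z)^{-1}=1+O(\lambda_\ell)$, plus a matrix of rank one in the case of $P$. Multiplying by $1-Z$ bounds $\|M\|$ and the second singular value of $P$ by $C\lambda_\ell$. The second eigenvalue of $(1-P)^{-1}$ is bounded, which gives the gap. Finally, $P+\operatorname{diag}(\Gamma_{uu})$ is symmetric and stochastic, so $\|P-Q\|\le C\lambda_\ell+2\delta^9$. These last constants do not depend on $C_1$. ∎

### 3. Transport of the Observable

The matrix $X=W_1^*AW_2$ evolves by $X'=L_1^*XL_2$. For any matrix evolving in this way, define three vectors on $\Lambda$:

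$$X^{\rm in}_u=X_{uu},\qquad X_u^{\rm out}=(V_1XV_2^*)_{uu},\qquad X^\times_u=(V_1X)_{u,-u}.$$

The growth of $\|X\|_{\rm HS}$ is driven by $X^{\rm in}$ and $X^\times$. We remove $X^{\rm in}$ by subtracting matrices that vanish on the closed system, namely

$$N(g)=\operatorname{diag}(g)-V_1^*\operatorname{diag}(g)V_2,\qquad g\in\mathbb C^\Lambda .$$

The closing condition gives $L_1^*N(g)L_2=N'(g|_{\Lambda'})$. With $R=\bar S^1\circ S^2$, which has norm at most $r^2$, direct computation gives

$$N(g)^{\rm in}=(1-R)g,\qquad N(g)^{\rm out}=-(1-R^*)g,$$

$$\langle X,N(g)\rangle_{\rm HS}=\langle X^{\rm in}-X^{\rm out},g\rangle,\qquad \|N(g)\|_{\rm HS}^2=2\operatorname{Re}\langle g,(1-R)g\rangle. \tag{B7}$$

For vectors we use the norm $\|\nu\|_*=\|\nu\|_2+\delta^5\|\nu\|_1$.

**Lemma 5.** *While the bounds of Lemma 4 hold, and one step later,*

$$|\langle\nu,g\rangle|\le C\|\nu\|_*\|N(g)\|_{\rm HS}. \tag{B8}$$

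*Proof.* Let $\bar g$ be the mean of the vector $|g|$. The matrix $1-P^1-\operatorname{diag}(\Gamma^1_{uu})$ is a graph Laplacian with gap at least $c$. Since $|R_{uv}|\le(P^1_{uv}+P^2_{uv})/2$,

$$\|N(g)\|^2_{\rm HS}\ge\langle|g|,(1-P^1)|g|\rangle\ge c\,\big\||g|-\bar g\big\|_2^2+\sum_u\Gamma^1_{uu}|g_u|^2.$$

The right side is also at least $c\,\bar g^2\operatorname{Tr}\Gamma^1\ge c\,\delta^{-10}\bar g^2$. Splitting $|g|=(|g|-\bar g)+\bar g$ proves Eq. (B8).

One further step changes $\Gamma_{uu}$ by $O(\delta^{10})$ and $\operatorname{Tr}\Gamma$ by $O(1)$. It replaces $P$ by a principal submatrix plus $O(\delta^{20})$. The same proof therefore applies. ∎

**Lemma 6.** *Let $\Phi(X)=\|X\|_{\rm HS}^2+\delta^{-1}\|X^\times\|^2$. Suppose that the bounds of Lemma 4 hold and that $X^{\rm in}=0$. After closing a random pair, set*

$$\nu=X'^{\rm in},\qquad g=(1-R')^{-1}\nu,\qquad X_{\rm new}=X'-N'(g).$$

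*Then $X_{\rm new}^{\rm in}=0$ and $\mathbb E\,\Phi(X_{\rm new})\le(1+C\lambda_\ell/\ell)\,\Phi(X)$.*

*Proof.* We first estimate the one-step changes for an arbitrary $X$. For $u\in\Lambda'$, Eqs. (B2) and (B4) give

$$L|u\rangle=|u\rangle+J_TKS_{Tu},\qquad LV'^*|u\rangle=V^*|u\rangle+\big(V_{T\cdot}^*K^*+J_T\,O(a_T)\big)S_{uT}^*.$$

Consider the $\Lambda\times\Lambda$ blocks of $X$, $V_1X$, $XV_2^*$, and $V_1XV_2^*$. Let $x_{uT}$ be the Euclidean norm of their entries with one index in $\{u,-u\}$ and the other in $T$. Let $x_T$ be the norm of those with both indices in $T$.

With $\varrho_{uT}=w_ux_{uT}+w_u^2x_T$, each of the three vectors changes at $u$ by $O(\varrho_{uT})$, and

$$\mathbb E_\zeta\Delta X^{\rm in}_u=\sum_{x\in T}R_{ux}X^{\rm in}_x+O(a_T\varrho_{uT}),\qquad \mathbb E_\zeta\Delta X^\times_u=\sum_{x\in T}M^{12}_{ux}X^\times_x+O(a_T\varrho_{uT}). \tag{B9}$$

Using $w_u^2\le C\delta^{20}$, $\sum_uw_u^2\le C$, and $a\le\delta^{-2}$, the Cauchy–Schwarz inequality gives

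$$\sum_T\|\varrho_{\cdot T}\|_*^2\le C\delta^{10}\|X\|^2_{\rm HS},\qquad \sum_Ta_T\|\varrho_{\cdot T}\|_*\le C\delta^4\|X\|_{\rm HS}. \tag{B10}$$

*Before the subtraction.* Now let $X^{\rm in}=0$, and expand

$$\|X'\|^2_{\rm HS}=\operatorname{Tr}\big[X^*(1+\Theta_1)X(1+\Theta_2)\big].$$

The terms linear in $\Theta$, and all corrections of order $a_T$, have mean $O(\delta^{10}\|X\|_{\rm HS}^2/\ell)$. This follows from Eq. (B4) and the contraction of the trace and Hilbert–Schmidt norms under passage to diagonal blocks.

Four quadratic terms remain. The two that contain both $D_T$ and $\bar D_T$ average to products of $X^{\rm in}$ and $X^{\rm out}$, so they vanish. In the other two, only the entries $(x,-x)$ survive the average, and each such product contains a factor $X^\times_x$ or its conjugate. Thus

$$\mathbb E\Delta\|X\|_{\rm HS}^2\le\frac C\ell\big(\|X^\times\|\|X\|_{\rm HS}+\delta^{10}\|X\|^2_{\rm HS}\big).$$

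Equations (B9) and (B10), together with the removal of $T$, give

$$\mathbb E\Delta\|X^\times\|^2\le\frac1\ell\big[(-2+C\lambda_\ell)\|X^\times\|^2+C\delta^4\|X\|_{\rm HS}^2\big].$$

The negative term, weighted by $\delta^{-1}$, absorbs the mixed product. Hence

$$\mathbb E\,\Phi(X')\le(1+C\lambda_\ell/\ell)\,\Phi(X). \tag{B11}$$

*The subtraction.* Write $\Phi=\Phi(X)$ and extend $\nu$ by zero on $T$. Equations (B7)–(B10) give

$$\mathbb E\|\nu\|_*^2\le\frac{C\delta^{10}\Phi}\ell,\qquad \|\mathbb E\nu\|_*\le\frac{C\delta^4\Phi^{1/2}}\ell,\qquad \|N'(g)\|_{\rm HS}\le C\|\nu\|_* .$$

In particular, $\mathbb E\,\Phi(N'(g))\le C\delta^9\Phi/\ell$. The cross term needs more care, because $R'$ depends on the step.

The sesquilinear form of $\Phi$ satisfies $\Phi(X,N(g))=\langle\mathsf u(X),g\rangle$, where

$$\mathsf u(X)_u=X_u^{\rm in}-X_u^{\rm out}+\delta^{-1}\big(\bar S^1_{u,-u}X^\times_{-u}-\bar S^2_{u,-u}X^\times_u\big).$$

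Before the step, solve $(1-R^*)f=\mathsf u(X)$. Then $\|N(f)\|_{\rm HS}^2=2\operatorname{Re}\Phi(X,N(f))$, so $\|N(f)\|^2_{\rm HS}\le C\delta^{-1}\Phi$.

The vector $\mathsf u(X)+N(f)^{\rm out}$ is zero before the step. Its value $z$ after the step consists only of one-step changes. Equation (B10), applied to $X$ and to $N(f)$, and the bound $|\Delta S_{u,-u}|\le Cw_u^2$ give $\mathbb E\|z\|_*^2\le C\delta^8\Phi/\ell$.

By construction,

$$\langle\mathsf u(X'),g\rangle=\langle f,\nu\rangle+\langle z,g\rangle .$$

Since $f$ is fixed before the step, Eq. (B8) bounds the means of these two terms by $C\delta^{7/2}\Phi/\ell$ and $C\delta^9\Phi/\ell$. Together with Eq. (B11), this proves the lemma. ∎

### 4. Completion of the Proof

*Initial value.* With all channels open, $X^{\rm in}$ is the diagonal of $A$, and $R=r^2e^{i\varphi}P^0e^{i\varphi}$. Solve $(1-R)g=X^{\rm in}$, and put $g_{\rm c}=g\cos\varphi$ and $g_{\rm s}=g\sin\varphi$. Equation (B7) and hypothesis (a) give

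$$\tfrac12\|N(g)\|^2_{\rm HS}=\langle g_{\rm c},(1-r^2P^0)g_{\rm c}\rangle+\langle g_{\rm s},(1+r^2P^0)g_{\rm s}\rangle\ge c\big(\|(1-Q)g_{\rm c}\|^2+\|g_{\rm s}\|^2\big).$$

The left side also equals $\operatorname{Re}(\langle g_{\rm c},A_1\rangle+\langle g_{\rm s},A_2\rangle)$, with $A_1,A_2$ read as vectors. Since $\operatorname{Tr}A_1=0$, we obtain $\|N(g)\|_{\rm HS}\le C\mathcal A$.

We can therefore start from $X-N(g)$, whose vector $X^{\rm in}$ vanishes. Closing channel $0$ and subtracting again multiplies the Hilbert–Schmidt norm by at most a constant. So the random steps begin with $\Phi\le C\delta^{-1}\mathcal A^2$.

Let $\mathsf E$ be the event of Lemma 4. Iterating Lemma 6 produces, at $\ell=\ell_0$, a matrix $X=W_1^*AW_2-N(g)$ with

$$\mathbb E\big[\|X\|_{\rm HS}^2\mathbf 1_{\mathsf E}\big]\le(\ln d)^C\delta^{-1}\mathcal A^2. \tag{B12}$$

*Return to the closed system.* Given $D$, choose vectors $c_i$ attaining $B$, and define

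$$b_i=\big(r(U_ic_i)_\Lambda,\ \eta^{-1/2}(1-rU_i)c_i\big).$$

Then $W_ib_i=c_i$ and $(b_i)_\Lambda=D_\Lambda V_ib_i$. The second identity implies $\langle b_1,N(g)b_2\rangle=0$. Hence $B=|\langle b_1,Xb_2\rangle|$.

We have $\|b_i\|^2\le\|(U_ic_i)_\Lambda\|^2+C\eta$. Since $\Lambda$ is independent of $D$, Markov's inequality shows that both $\|b_i\|^2$ are at most $C\ell_0/d$ with conditional probability at least $1/2$. Using Eq. (B12), and $B\le C\mathcal A$ outside $\mathsf E$,

$$\mathbb EB^2\le C\Big(\frac{\ell_0}d\Big)^2(\ln d)^C\delta^{-1}\mathcal A^2+C\mathcal A^2\,\mathbb P(\mathsf E^{\rm c})\le C\delta^{-62}d^{-2}\mathcal A^2 .$$

This is Eq. (13).

Finally, $(1-rU)^{-1}-\mathcal G$ has rank at most $\ell_0$ and norm at most $C/\eta$. On $\mathsf E$,

$$\mathfrak n\le C\eta^2\|(1-rU)^{-1}\|_{\rm HS}^2\le C(\kappa+\ell_0)\le Cd^\varepsilon .$$

∎
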